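\documentclass[12pt]{amsart}

\usepackage{amsmath,mathtools,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\arabic*)$}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\newcommand{\MY}{\mathrm{MY}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\frac{\sqrt{-1}}{2\pi}}

\title[The equivariant Miyaoka--Yau inequality]{The equivariant Miyaoka--Yau inequality for K\"ahler--Ricci solitons -A direct proof-}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

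\begin{abstract}
We give a short proof of the equivariant Miyaoka--Yau inequality of Hisamoto--Iwai for K\"ahler--Ricci solitons on Fano manifolds. It uses neither sheaves nor stability. A Chern--Weil formula shows that the normalized equivariant Miyaoka--Yau number is at least minus the variance of the soliton potential. The same formula shows that the potential has log-concave tails, and this bounds the variance by the correction term of Hisamoto--Iwai. The argument also improves the constant in dimension at least four and determines the equality case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec-intro}

The Miyaoka--Yau inequality goes back to the work of Miyaoka \cite{Miy77} on surfaces of general type and of Yau \cite{Yau77} on manifolds with ample canonical bundle. For a K\"ahler--Einstein Fano manifold of dimension $n$, it reads
\[
\big(2(n+1)c_2(X)-nc_1(X)^2\big)\cdot c_1(X)^{n-2}\geq0,
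\]
and it follows from a pointwise curvature computation of Chen--Ogiue \cite{CO75}.

This inequality can fail if $X$ only carries a K\"ahler--Ricci soliton, and two substitutes have appeared recently. When the soliton vector field generates a circle action, Bednarek \cite[Theorem 2.7]{Bed26} bounds the ordinary Chern number from below in terms of the divergence of that field. Hisamoto--Iwai \cite{HI26} work with the equivariant intersection numbers of Inoue \cite{Inoue20} and Hallam--Lahdili \cite{HL24}. The purpose of this paper is to give a direct proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{HI26}}]
\label{thm-main}
Let $X$ be a Fano manifold of dimension $n\geq2$, and let $\T\subset\operatorname{Aut}^\circ(X)$ be a compact torus with Lie algebra $\mathfrak t$. Let $\omega\in c_1(X)$ be a $\T$-invariant K\"ahler form with moment map $\mu\colon X\to\mathfrak t^\vee$. Suppose that, for some $\xi\in\mathfrak t$, the function $\mu_\xi\coloneqq\langle\mu,\xi\rangle$ satisfies
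\[
\Ric(\omega)-\omega=\ii\partial\bar\partial\mu_\xi
\]
and is canonically normalized, that is, $\int_X\mu_\xi e^{\mu_\xi}\omega^n=0$. Then
\begin{equation}
\label{eq-main}
\begin{aligned}
&\left(\left(2(n+1)c_2^\T(X)-nc_1^\T(X)^2\right)\cdot e^{c_1^\T(X)}\right)_\T(\xi)\\
&\geq-\frac{n+1}{2(e^{c_1^\T(X)})_\T(\xi)}
\left(\int_X\left|\frac{(e^{c_1^\T(X)})_\T(\xi)}{\int_X\omega^{[n]}}e^{-\mu_\xi}-1-\mu_\xi\right|e^{\mu_\xi}\omega^{[n]}\right)^2.
\end{aligned}
\end{equation}
\end{thm}

Here $\omega^{[k]}\coloneqq\omega^k/k!$, and $(\,\cdot\,)_\T(\xi)$ is obtained by evaluating equivariant Chern--Weil forms at $\xi$ and integrating over $X$; see Subsection \ref{subsec-cartan}. To write the inequality more briefly, set
\[
f\coloneqq\mu_\xi,\qquad
V\coloneqq\int_X\omega^{[n]},\qquad
V_\xi\coloneqq\int_Xe^f\omega^{[n]},\qquad
dm\coloneqq\frac{e^f\omega^{[n]}}{V_\xi}.
\]
Thus $m$ is a probability measure for which $f$ has mean zero. We denote by $\MY$ the left-hand side of \eqref{eq-main} divided by $V_\xi$, and we set
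\[
\sigma^2\coloneqq\int_Xf^2\,dm,\qquad
\ell\coloneqq\frac12\int_X\left|f+1-\frac{V_\xi}{V}e^{-f}\right|dm.
\]
Since $(e^{c_1^\T(X)})_\T(\xi)=V_\xi$ by Lemma \ref{lem-c1}, the inequality \eqref{eq-main} says that
\begin{equation}
\label{eq-main-short}
\MY\geq-2(n+1)\ell^2.
\end{equation}
We prove it by placing the variance $\sigma^2$ between the two sides.

\begin{thm}[{= Theorems \ref{thm-variance} \& \ref{thm-comparison}}]
\label{thm-refined}
In the setting of Theorem \ref{thm-main}, we have
\[
\MY\ \geq\ -\sigma^2\ \geq\ -\min\{2(n+1),9\}\,\ell^2.
\]
\end{thm}

For $n\geq4$, this replaces $2(n+1)$ in \eqref{eq-main-short} by a smaller constant which does not depend on $n$. The proof also shows that equality in \eqref{eq-main} characterizes projective space (Corollary \ref{cor-equality}). Some correction term is necessary, because $\MY$ can be negative by \cite[Theorem 1.2]{HI26}.

Let us compare the strategy with that of \cite{HI26}, which contains the only earlier proof known to us. There, the inequality is deduced from a slope estimate for the canonical extension sheaf and a weighted Langer inequality. This requires equivariant Chern classes of torsion-free sheaves, weighted Harder--Narasimhan filtrations, openness of weighted stability, and the Bogomolov--Gieseker inequality on auxiliary fibrations whose dimension tends to infinity.

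We return instead to the method of Chen--Ogiue and work only with the soliton metric. Both inequalities of Theorem \ref{thm-refined} come from one formula, Lemma \ref{lem-key}, which is proved by completing a square. Applied to the curvature of $T_X$, it gives $\MY\geq-\sigma^2$. Applied to a suitable representative of the constant class $1$, it shows that $f$ has log-concave tails. Comparing $\sigma$ with $\ell$ is then a one-variable estimate. The only existence theorem needed is the solvability of a linear Laplace equation, and no result of \cite{HI26} is used.

Several ingredients are known, although we prove them in the form that we need. Hallam--Lahdili observed that a soliton is a weighted Hermite--Einstein metric on $T_X$ \cite[Section 3.3]{HL24}, and Lemma \ref{lem-key} is a computation of the kind behind their weighted Kobayashi--L\"ubke inequality \cite[Section 6]{HL24}. The log-concavity of Duistermaat--Heckman measures is due to Graham \cite{Gra96} and Okounkov \cite{Oko96}. Its connection with reverse H\"older inequalities in K\"ahler geometry is discussed by Berman \cite[Section 8]{Ber23}. Our contribution is the intermediate bound by $\sigma^2$ and its comparison with $\ell^2$.

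Section \ref{sec-formula} establishes the basic formula. Section \ref{sec-variance} proves the first inequality of Theorem \ref{thm-refined}. Section \ref{sec-logconcave} treats log-concavity, and Section \ref{sec-proof} proves the second inequality and concludes.

\medskip
\noindent{\bfseries Notation and conventions.}
We write a $(1,1)$-form as $A=\ii A_{p\bar q}\,dz^p\wedge d\bar z^q$. The components of $\omega$ are denoted by $g_{p\bar q}$, so those of $\Ric=\Ric(\omega)$ are $R_{p\bar q}=-\partial_p\partial_{\bar q}\log\det g$. We set $\Lambda A\coloneqq g^{p\bar q}A_{p\bar q}$ and $\Delta\psi\coloneqq g^{p\bar q}\psi_{p\bar q}$. For an endomorphism $K$ of a Hermitian vector bundle, $|K|^2\coloneqq\tr(KK^*)$. An endomorphism-valued $(1,1)$-form $A$ is called \emph{real} if $A_{p\bar q}^*=A_{q\bar p}$, and $|A|^2\coloneqq\sum_{p,q}|A_{p\bar q}|^2$ at a point where $g_{p\bar q}=\delta_{pq}$. For example, $\Lambda\omega=|\omega|^2=n$. The integral of a form of mixed degree is the integral of its component of top degree. Finally, $x_+\coloneqq\max\{x,0\}$.

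\section{Equivariant intersection numbers and a Chern--Weil formula}
\label{sec-formula}

In this section, we express $\MY$ by differential forms and prove the formula used in the rest of the paper.

\begin{setup}
\label{setup}
Throughout, $X,\T,\xi,\omega$ are as in Theorem \ref{thm-main}, and $\xi_X$ is the real vector field generated by $\xi$. Thus
\[
df=-\iota_{\xi_X}\omega,\qquad
R_{p\bar q}-f_{p\bar q}=g_{p\bar q},\qquad
\int_Xf\,dm=0.
\]
Set $Y\coloneqq g^{p\bar q}f_{\bar q}\,\partial_p$. The first equation means that $\xi_X=2\pi\sqrt{-1}\,(Y-\overline Y)$. Hence $Y$ is holomorphic, and $Y\psi$ is real for every $\T$-invariant real function $\psi$.
\end{setup}

\subsection{The Cartan model at the soliton vector}
\label{subsec-cartan}

On $\T$-invariant forms, $D\coloneqq d+\iota_{\xi_X}$ is an odd derivation with $D^2=0$, and $D(\omega+f)=0$. For a $\T$-invariant function $\psi$, we have
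\begin{equation}
\label{eq-exact}
D\beta_\psi=\ii\partial\bar\partial\psi+Y\psi,
\qquad\text{where }\beta_\psi\coloneqq-\ii\partial\psi.
\end{equation}
The top-degree component of a $D$-exact form is $d$-exact, so its integral vanishes. Consequently, if $\alpha$ and $\gamma$ are $D$-closed forms of even degree and $P(x)$ is $x^2$ or $e^x$, then
\begin{equation}
\label{eq-stokes}
\int_XP(\alpha+D\beta_\psi)\,\gamma=\int_XP(\alpha)\,\gamma.
\end{equation}
Indeed, $\frac{d}{ds}P(\alpha+sD\beta_\psi)\gamma=D\big(\beta_\psi P'(\alpha+sD\beta_\psi)\gamma\big)$.

Let $\nabla$ be the Chern connection of $T_X$, and let $R$ be $\ii$ times its curvature. In a unitary frame, $|R|^2=\sum|R_{i\bar jp\bar q}|^2$. The normalized equivariant curvature at $\xi$ is $\Theta\coloneqq R+\ii(\nabla_{\xi_X}-\mathcal L_{\xi_X})$. By definition, $c_1^\T(X)$ and $c_2^\T(X)$ are represented at $\xi$ by the $D$-closed forms
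\[
\tr\Theta\qquad\text{and}\qquad\tfrac12\big((\tr\Theta)^2-\tr(\Theta^2)\big);
\]
see \cite[Section 7.1]{BGV04}. If a class $c$ is represented at $\xi$ by $\gamma$, then $(c\cdot e^{c_1^\T(X)})_\T(\xi)=\int_X\gamma\,e^{\tr\Theta}$. This agrees with the definition by power series in \cite{Inoue20,HI26}, since the exponential series converges uniformly on $X$.

As $\nabla$ is torsion-free, $\nabla_{\xi_X}-\mathcal L_{\xi_X}=2\pi\sqrt{-1}\,H$ on $T_X$, where $H\coloneqq\nabla Y$ is the Hermitian endomorphism associated with $f_{p\bar q}$. Together with the soliton equation, this gives
\begin{equation}
\label{eq-soliton}
\Theta=R-H,\qquad\Lambda R-H=\Id.
\end{equation}

\begin{lem}
\label{lem-c1}
We have $\tr\Theta=\Ric-\Delta f=\omega+f+D\beta_f$. In particular, $(e^{c_1^\T(X)})_\T(\xi)=V_\xi$ and
\begin{equation}
\label{eq-MY-forms}
\MY=\frac1{V_\xi}\int_X\big((\tr\Theta)^2-(n+1)\tr(\Theta^2)\big)\,e^{\omega+f}.
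\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq-exact} and the soliton equation,
\[
\omega+f+D\beta_f-\tr\Theta=f+Yf+\Delta f.
\]
The left-hand side is $D$-closed, so this function is constant. Its mean with respect to $m$ is zero, because $\int_Xf\,dm=0$ and $(Yf+\Delta f)e^f=\Delta e^f$. This proves the first assertion. By \eqref{eq-stokes}, we may therefore replace $e^{\tr\Theta}$ by $e^{\omega+f}$ in the intersection numbers, and the other assertions follow.
\end{proof}

\subsection{A Chern--Weil formula with weights}

Let $v\colon\R\to\R_{>0}$ be smooth. Choose a function $w$ with $w^{(n-2)}=v$, and set
\[
\Omega_v\coloneqq\sum_{k=0}^nw^{(k)}(f)\,\omega^{[k]}
=v''(f)\,\omega^{[n]}+v'(f)\,\omega^{[n-1]}+v(f)\,\omega^{[n-2]}+\cdots.
\]
Since $\iota_{\xi_X}\omega^{[k]}=-df\wedge\omega^{[k-1]}$, we have $D\Omega_v=0$. For $v(t)=e^t$, we choose $w=v$, so that $\Omega_v=e^{\omega+f}$.

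\begin{lem}
\label{lem-key}
Let $E$ be a Hermitian vector bundle on $X$, let $A$ be a real $\End(E)$-valued $(1,1)$-form, and let $K$ be a Hermitian endomorphism of $E$. Then
\[
\int_X\tr\big((A+K)^2\big)\,\Omega_v
=\int_X\left(\Big|\Lambda A+\frac{v'}{v}K\Big|^2-|A|^2+(\log v)''|K|^2\right)v\,\omega^{[n]},
\]
where $v$ and its derivatives are evaluated at $f$.
\end{lem}

\begin{proof}
At a point where $g_{p\bar q}=\delta_{pq}$, we have $A\wedge\omega^{[n-1]}=(\Lambda A)\,\omega^{[n]}$ and
\[
\tr(A^2)\wedge\omega^{[n-2]}
=\sum_{p,q}\tr(A_{p\bar p}A_{q\bar q}-A_{p\bar q}A_{q\bar p})\,\omega^{[n]}
=(|\Lambda A|^2-|A|^2)\,\omega^{[n]}.
\]
Hence the top-degree component of $\tr((A+K)^2)\,\Omega_v$ is
\[
\big(v|\Lambda A|^2-v|A|^2+2v'\tr(K\Lambda A)+v''|K|^2\big)\,\omega^{[n]}.
\]
Completing the square gives the formula.
\end{proof}

\section{Miyaoka--Yau inequality with the variance term}
\label{sec-variance}

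In this section, we apply Lemma \ref{lem-key} to the exponential weight. We need the following classical inequality for K\"ahler curvature tensors.

\begin{lem}[{cf.~\cite{CO75}}]
\label{lem-pointwise}
At every point of $X$, we have $(n+1)|R|^2\geq2|\Ric|^2$.
\end{lem}

\begin{proof}
Take a unitary frame which diagonalizes $\Ric$, and consider the real numbers $b_{ik}\coloneqq R_{i\bar ik\bar k}=R_{i\bar kk\bar i}$. By the Cauchy--Schwarz inequality,
\[
|\Ric|^2=\sum_i\Big(b_{ii}+\sum_{k\neq i}b_{ik}\Big)^2
\leq\Big(1+\frac{n-1}2\Big)\sum_i\Big(b_{ii}^2+2\sum_{k\neq i}b_{ik}^2\Big)
\leq\frac{n+1}2|R|^2.\qedhere
\]
\end{proof}

\begin{thm}
\label{thm-variance}
We have
\begin{equation}
\label{eq-identities}
\begin{aligned}
\sigma^2&=n-\int_X|\Ric|^2\,dm,\\
\MY&=\int_X\big((n+1)|R|^2-2|\Ric|^2\big)\,dm-\sigma^2.
\end{aligned}
\end{equation}
In particular, $\sigma^2\leq n$ and $\MY\geq-\sigma^2$.
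\end{thm}

\begin{proof}
Apply Lemma \ref{lem-key} with $v(t)=e^t$ to the three pairs
\[
(A,K)=(R,-H),\quad(\Ric,-\Delta f),\quad(\omega,f).
\]
By \eqref{eq-soliton}, $\Lambda A+K$ is equal to $\Id$, $n$, and $n+f$, respectively. Since $f$ has mean zero, we obtain
\begin{align}
\frac1{V_\xi}\int_X\tr(\Theta^2)\,e^{\omega+f}&=n-\int_X|R|^2\,dm,\label{eq-one}\\
\frac1{V_\xi}\int_X(\tr\Theta)^2\,e^{\omega+f}&=n^2-\int_X|\Ric|^2\,dm,\label{eq-two}\\
\frac1{V_\xi}\int_X(\omega+f)^2\,e^{\omega+f}&=n^2+\sigma^2-n.\label{eq-three}
\end{align}
The left-hand sides of \eqref{eq-two} and \eqref{eq-three} agree by Lemma \ref{lem-c1} and \eqref{eq-stokes}. This gives the first identity. Substituting \eqref{eq-one} and \eqref{eq-two} into \eqref{eq-MY-forms} yields
\[
\MY=\int_X\big((n+1)|R|^2-|\Ric|^2\big)\,dm-n,
\]
so the second identity follows from the first. Lemma \ref{lem-pointwise} now gives $\MY\geq-\sigma^2$.
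\end{proof}

\section{Log-concavity for the soliton potential}
\label{sec-logconcave}

In this section, we bound the $L^2$-norm of $f$ by its $L^1$-norm. A function $F\colon\R\to\R_{\geq0}$ is called \emph{log-concave} if $F(\theta s+(1-\theta)t)\geq F(s)^\theta F(t)^{1-\theta}$ for all $s,t\in\R$ and $0<\theta<1$. This property is preserved under pointwise limits.

\subsection{Hodge index inequality for log-concave weights}

The next proposition is a form of the log-concavity theorem of \cite{Gra96,Oko96}. We prove it by running the usual proof of the Hodge index theorem for the constant class $1$. Weighted Hodge index inequalities for polynomial and exponential weights are obtained by a different method in \cite[Sections 4 and 5]{HI26}.

\begin{prop}
\label{prop-logconcave}
If $v\colon\R\to\R_{>0}$ is smooth and log-concave, then so is $G(t)\coloneqq\int_Xv(f-t)\,\omega^{[n]}$.
\end{prop}

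\begin{proof}
After translating $v$, it is enough to show that $G(0)G''(0)\leq G'(0)^2$. Set
\[
u\coloneqq\frac{v'(f)}{v(f)},\qquad
\lambda\coloneqq-\frac{G'(0)}{G(0)},\qquad
L\psi\coloneqq\Delta\psi+u\operatorname{Re}(Y\psi).
\]
For real functions $\varphi$ and $\psi$, integration by parts gives
\[
\int_X\varphi\,(L\psi)\,v(f)\,\omega^{[n]}
=-\operatorname{Re}\int_Xg^{p\bar q}\psi_p\varphi_{\bar q}\,v(f)\,\omega^{[n]}.
\]
Thus the elliptic operator $L$ is self-adjoint for the measure $v(f)\omega^{[n]}$, and its kernel consists of the constants. Since $\lambda$ is the mean of $u$ for this measure, there is a smooth real function $\psi$ with $L\psi=\lambda-u$. By averaging, we may assume that $\psi$ is $\T$-invariant, so that $Y\psi$ is real.

Set $A\coloneqq\ii\partial\bar\partial\psi$ and $K\coloneqq1+Y\psi$. Then $A+K=1+D\beta_\psi$ by \eqref{eq-exact}, and $\Lambda A+uK=L\psi+u=\lambda$. Since $(\log v)''\leq0$, we conclude that
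\[
G''(0)=\int_X\Omega_v
\underset{\eqref{eq-stokes}}{=}\int_X(A+K)^2\,\Omega_v
\underset{\text{(Lem. \ref{lem-key})}}{\leq}\lambda^2G(0)=\frac{G'(0)^2}{G(0)}.\qedhere
\]
\end{proof}

\begin{cor}
\label{cor-tails}
If $f\not\equiv0$, then the level sets of $f$ have measure zero, and the functions $t\mapsto m(f>t)$ and $t\mapsto m(-f>t)$ are continuous and log-concave.
\end{cor}

\begin{proof}
Since $f$ has mean zero, it is not constant. Its critical set is the zero set of the nonzero holomorphic vector field $Y$, and so has measure zero. Away from this set, each level set is a smooth hypersurface. Hence all level sets have measure zero, which gives the continuity.

The functions $v_k(s)\coloneqq e^s/(1+e^{-ks})$, $k\in\mathbb Z$, are log-concave. By Proposition \ref{prop-logconcave}, so are the functions
\[
t\longmapsto\frac{e^t}{V_\xi}\int_Xv_k(f-t)\,\omega^{[n]}=\int_X\frac{dm}{1+e^{-k(f-t)}}.
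\]
These converge to $m(f>t)$ as $k\to+\infty$, and to $m(-f>-t)$ as $k\to-\infty$.
\end{proof}

\subsection{A reverse H\"older inequality}

We set
\[
p\coloneqq m(f>0),\qquad
a\coloneqq\int_Xf_+\,dm=\int_X(-f)_+\,dm.
\]
The following lemma combines two classical facts: Gr\"unbaum's inequality \cite{Gru60} and a moment inequality for distributions with log-concave tails \cite{BMP63}. For sharp inequalities of this type, see \cite{MRTT25}.

\begin{lem}
\label{lem-moments}
If $f\not\equiv0$, then $p\geq1/e$ and
\[
\sigma^2\leq\frac{2e^2}{e-1}\,a^2<8.64\,a^2.
\]
\end{lem}

\begin{proof}
Let $Z$ be either $f$ or $-f$, and set $F(t)\coloneqq m(Z>t)$. We use Corollary \ref{cor-tails}. Since $F$ is continuous, $F(Z)$ is uniformly distributed on $[0,1]$. Since $Z$ has mean zero and $\log F$ is concave, Jensen's inequality gives
\[
\log F(0)\geq\int_X\log F(Z)\,dm=\int_0^1\log s\,ds=-1.
\]
Thus both $p$ and $1-p$ are at least $1/e$, and hence $p(1-p)\geq(e-1)/e^2$.

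Log-concavity also gives $F(0)F(s+t)\leq F(s)F(t)$ for $s,t\geq0$. Integrating over all such $s$ and $t$, we find
\[
\frac{F(0)}2\int_XZ_+^2\,dm\leq\Big(\int_XZ_+\,dm\Big)^2=a^2.
\]
Adding the resulting bounds for $Z=f$ and $Z=-f$, we obtain
\[
\sigma^2\leq\frac{2a^2}p+\frac{2a^2}{1-p}=\frac{2a^2}{p(1-p)}\leq\frac{2e^2}{e-1}\,a^2.
\]
Finally, $a>0$ and $2e^2/(e-1)=8.600\ldots$.
\end{proof}

\section{Equivariant Miyaoka--Yau inequality with the correction term}
\label{sec-proof}

\subsection{Comparison of the variance and the correction term}

\begin{thm}
\label{thm-comparison}
We have $\sigma^2\leq\min\{2(n+1),9\}\,\ell^2$, and the inequality is strict unless $f\equiv0$.
\end{thm}

\begin{proof}
If $f\equiv0$, then $\sigma=\ell=0$. Assume that $f\not\equiv0$. We have
\[
I_+\coloneqq\int_{\{f>0\}}e^{-f}\,dm\leq p,\qquad
I_-\coloneqq\int_{\{f\leq0\}}e^{-f}\,dm\geq1-p+a,
\]
where the second estimate uses $e^{-f}\geq1-f$. Hence $I_+/(I_++I_-)\leq p/(1+a)$. Since $I_++I_-=V/V_\xi$, the function $h\coloneqq f+1-\frac{V_\xi}Ve^{-f}$ has mean zero. Therefore
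\begin{equation}
\label{eq-ell}
\ell=\int_Xh_+\,dm\geq\int_{\{f>0\}}h\,dm
=a+p-\frac{I_+}{I_++I_-}
\geq a\Big(1+\frac p{1+a}\Big).
\end{equation}
In particular, $\ell\geq a$, and Lemma \ref{lem-moments} gives $\sigma^2<9\ell^2$. It remains to show that $\sigma^2<2(n+1)\ell^2$.

If $a\geq4/5$, then $2\ell^2>1$, and Theorem \ref{thm-variance} gives $\sigma^2\leq n<2(n+1)\ell^2$.

If $a<4/5$, then $p\geq1/e$ gives $\frac p{1+a}>\frac5{9e}>\frac15$. Thus $\ell>\frac65a$ by \eqref{eq-ell}, and
\[
\sigma^2\underset{\text{(Lem. \ref{lem-moments})}}{<}8.64\,a^2
=6\Big(\frac{6a}5\Big)^2<6\ell^2
\underset{\text{(by $n\geq2$)}}{\leq}2(n+1)\ell^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-refined}]
Theorems \ref{thm-variance} and \ref{thm-comparison} give Theorem \ref{thm-refined}, and in particular \eqref{eq-main-short}. Multiplying \eqref{eq-main-short} by $V_\xi$, we get
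\[
V_\xi\,\MY\geq-\frac{n+1}{2V_\xi}\left(\int_X\Big|\frac{V_\xi}Ve^{-f}-1-f\Big|\,e^f\omega^{[n]}\right)^2.
\]
Since $V_\xi=(e^{c_1^\T(X)})_\T(\xi)$ by Lemma \ref{lem-c1}, this is \eqref{eq-main}.
\end{proof}

\subsection{The equality case}

\begin{cor}
\label{cor-equality}
Equality holds in \eqref{eq-main} if and only if $(X,\omega)$ is $\C\mathbb P^n$ with a Fubini--Study metric.
\end{cor}

\begin{proof}
By Theorems \ref{thm-variance} and \ref{thm-comparison} and Lemma \ref{lem-pointwise}, equality holds if and only if $f\equiv0$ and $(n+1)|R|^2=2|\Ric|^2$ on $X$. The first condition means that $\Ric=\omega$. In that case $|\Ric|^2=n$, and in a unitary frame
\[
\sum_{i,j,k,l}\Big|R_{i\bar jk\bar l}-\frac{\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}}{n+1}\Big|^2=|R|^2-\frac{2n}{n+1}.
\]
So the second condition then means that $\omega$ has constant positive holomorphic sectional curvature. By the classification of complex space forms, the compact K\"ahler manifolds with this property are the projective spaces with Fubini--Study metrics.
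\end{proof}

\subsection{Outlook}

In \cite[Section 6]{HI26}, Theorem \ref{thm-main} is extended, by means of the weighted delta invariant, to Fano manifolds which need not carry a soliton. Our argument uses the soliton metric through \eqref{eq-soliton}. It does not reprove that extension, nor the weighted Langer inequality for sheaves. It would be interesting to know whether the bound $\MY\geq-\sigma^2$ has an analogue in that generality.

\end{document}
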